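\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\inj{\hookrightarrow}
\newcommand\sO{\mathcal{O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\sh{\mathrm{sh}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Unramified morphisms without finiteness conditions]
{The envelope of an unramified morphism without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a morphism of algebraic stacks is a closed immersion followed by a weakly \'etale morphism exactly when it is surjective on strictly henselian local rings, and we construct universal factorizations of this kind. Rydh's \'etale envelope is the finite type case. In characteristic zero, the result applies to every formally unramified morphism from a locally noetherian stack to a quasi-excellent stack. The envelope is a stack in the pro-\'etale topology, and we show that in general no algebraic stack can take its place.
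\end{abstract}

\maketitle

\section{Introduction}

An unramified morphism $f\colon X\to Y$ of algebraic stacks is a closed immersion followed by an \'etale morphism. This is a theorem of Rydh \cite[Thm.~1.2]{Ry}. His factorization $X\inj E_{X/Y}\to Y$, the \emph{\'etale envelope}, commutes with base change, and the complement of $X$ in it is a copy of $Y$. Unramified morphisms are by definition locally of finite type. This typically excludes the inclusion of a non-closed point or of its residual gerbe, and the limit of an infinite tower of \'etale covers of a closed subscheme. In this article we remove the finiteness condition and determine exactly which morphisms then have an envelope.

Throughout, $\kappa$ denotes an infinite regular cardinal. An algebra or an ideal is \emph{$\kappa$-generated} if it can be generated by fewer than $\kappa$ elements, and \emph{$\kappa$-presented} is defined likewise. Thus $\aleph_0$-generated means finitely generated. As in \cite{Ry}, algebraic stacks are subject to no separation conditions. We write $X_T=X\times_Y T$.

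\begin{definition}\label{D:pu}
A morphism of schemes $f\colon X\to Y$ is \emph{pointwise unramified} if $\sO^{\sh}_{Y,f(x)}\to\sO^{\sh}_{X,x}$ is surjective for every geometric point $x$ of $X$. A morphism of algebraic stacks is \emph{$\kappa$-unramified} if, for every $T=\Spec A\to Y$, the stack $X_T$ has an \'etale cover by spectra of pointwise unramified, $\kappa$-generated $A$-algebras. It is \emph{pointwise unramified} if it is $\kappa$-unramified for some $\kappa$.
\end{definition}

These properties are stable under base change and composition. They can be tested on a smooth cover of $Y$ by affine schemes, because smooth surjections have sections \'etale-locally. By \cite[18.4.7]{EGA}, $\aleph_0$-unramified means unramified.

Without finiteness conditions, \'etale morphisms are replaced by \emph{weakly \'etale} ones, which for schemes are the flat morphisms with flat diagonal \cite{BS}. An \'etale algebraic space over a scheme is the same as a sheaf on its small \'etale site, and we use the corresponding notion for the pro-\'etale topology. Briefly, a morphism $e$ of stacks is \emph{$\kappa$-\'etale} if it satisfies pro-\'etale descent and if $e$ and its iterated diagonals have $\kappa$-presented pro-\'etale charts. It is \emph{weakly \'etale} if this holds for some $\kappa$. Details are in Appendix~\ref{A}, where we check that $\aleph_0$-\'etale means \'etale, and that a morphism of algebraic stacks is weakly \'etale if and only if it and its iterated diagonals are flat.

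An \emph{envelope} of $f\colon X\to Y$ consists of a weakly \'etale morphism $e\colon E\to Y$, a closed immersion $i\colon X\inj E$ over $Y$, and a section $j$ of $e$ which identifies $Y$ with the open complement of $i(X)$.

\begin{theorem}\label{T:main}
A morphism $f\colon X\to Y$ of algebraic stacks is a closed immersion followed by a $\kappa$-\'etale morphism if and only if it is $\kappa$-unramified. In particular, $f$ is a closed immersion followed by a weakly \'etale morphism if and only if it is pointwise unramified.

A $\kappa$-unramified morphism $f$ has a canonical $\kappa$-\'etale envelope $(E^\kappa_{X/Y},e,i,j)$ with the following properties.
\begin{enumerate}
\item\label{I:univ} Let $f=e'\circ i'$ with $i'\colon X\inj E'$ a closed immersion and $e'$ $\kappa$-\'etale. Then there is a $Y$-morphism $\varphi\colon E'\to E^\kappa_{X/Y}$ taking $E'\setminus i'(X)$ into $j(Y)$, together with a $2$-isomorphism $\varphi\circ i'\cong i$ over $Y$. These data are unique up to unique $2$-isomorphism.
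\item\label{I:bc} The envelope commutes with arbitrary base change $Y'\to Y$.
\item\label{I:rydh} For $\kappa=\aleph_0$ it is the \'etale envelope $E_{X/Y}$.
\item\label{I:rep} The morphism $e$ is faithful if and only if $f$ is representable.
\item\label{I:push} A $\kappa$-\'etale morphism $g\colon V\to X$ of algebraic stacks induces a $\kappa$-\'etale morphism $g_*\colon E^\kappa_{V/Y}\to E^\kappa_{X/Y}$, whose restriction over $X$ is $g$.
\item\label{I:pull} A closed immersion $g\colon V\inj X$ induces a morphism $g^*\colon E^\kappa_{X/Y}\to E^\kappa_{V/Y}$ which is the identity on $V$ and on $Y$.
\end{enumerate}
\end{theorem}

Unlike \'etale envelopes, weakly \'etale envelopes are not unique. Uniqueness is restored, and the cardinal disappears, under a mild topological condition. Call an envelope \emph{constructible} if $j$ is quasi-compact. Call a pointwise unramified morphism \emph{constructible} if, pro-\'etale-locally, it is a closed immersion with quasi-compact complement (Definition~\ref{D:cons}).

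\begin{theorem}\label{T:cons}
A morphism of algebraic stacks has a constructible envelope if and only if it is pointwise unramified and constructible. This envelope is unique, up to an isomorphism which is unique up to unique $2$-isomorphism, and it commutes with arbitrary base change. For an unramified morphism locally of finite presentation it is the \'etale envelope.
\end{theorem}

In the noetherian setting the hypotheses take a familiar form. An algebraic stack is \emph{quasi-excellent} if it has a smooth cover by spectra of quasi-excellent rings.

\begin{theorem}\label{T:noeth}
Let $f\colon X\to Y$ be a morphism of algebraic stacks with $Y$ quasi-excellent.
\begin{enumerate}
\item\label{N:diag} The morphism $f$ is pointwise unramified if and only if $\Delta_f$ is weakly \'etale. For representable $f$, this means that $\Delta_f$ is flat.
\item\label{N:form} If $X$ is locally noetherian and $Y$ is a stack over $\mathbb{Q}$, then $f$ is pointwise unramified if and only if it is formally unramified.
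\item\label{N:cons} If $X$ is locally noetherian and $f$ is pointwise unramified, then $f$ is constructible.
\end{enumerate}
In particular, in characteristic zero, every formally unramified morphism from a locally noetherian stack to a quasi-excellent stack has a unique constructible envelope.
\end{theorem}

\begin{remark}
One might hope that every morphism with weakly \'etale diagonal has an algebraic envelope which commutes with base change and involves no cardinal. This fails in three separate ways. Over a general base the condition on the diagonal is too weak (Example~\ref{E:lazard}). No choice of factorizations for all pointwise unramified morphisms commutes even with open base change (Example~\ref{E:kappa}). Finally, there is a pointwise unramified monomorphism from a noetherian scheme to $\mathbb{P}^2_{\mathbb{C}}$ which admits no closed immersion into any weakly \'etale \emph{algebraic} stack over $\mathbb{P}^2_{\mathbb{C}}$ (Theorem~\ref{T:nonalg}).
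\end{remark}

Section~\ref{S:ex} contains examples. Theorem~\ref{T:main} is proved in Sections~\ref{S:aff} and~\ref{S:gen}, Theorem~\ref{T:cons} in Section~\ref{S:cons} and Theorem~\ref{T:noeth} in Section~\ref{S:noeth}. Section~\ref{S:nonalg} treats the failure of algebraicity. Appendix~\ref{A}, which is independent of the rest, collects the properties of $\kappa$-\'etale morphisms.

The closest earlier work is \cite{Ry}, which was itself prompted by a construction of Musta\c{t}\v{a} and Musta\c{t}\v{a} \cite{MM}. Our functor is Rydh's with ``\'etale'' replaced by ``$\kappa$-\'etale'', and our reduction to the affine case follows his reduction to the representable case. His proof of representability computes stalks at geometric points, and these do not determine pro-\'etale sheaves. We use instead acyclic rings and the henselization functor of Bhatt and Scholze \cite[\S2.2]{BS}. Alper, Hall, Halpern-Leistner and Rydh \cite{AHHR} construct algebraic henselizations along suitable linearly fundamental closed substacks and residual gerbes. We impose no such affineness condition on $X$. Monomorphisms and morphisms with flat diagonal between noetherian schemes were studied by Ferrand \cite{Fe68,Fe72}, and we claim no novelty for the local algebra behind Theorem~\ref{T:noeth}\,(\ref{N:diag}).

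\section{Examples}\label{S:ex}

\begin{example}
A weakly \'etale morphism $X\to Y$ of algebraic stacks has constructible envelope $X\amalg Y$. The envelope $E^\kappa_{X/Y}$ can be larger. Let $X=Y$ be the spectrum of a field. On a profinite set $S$, viewed as a $Y$-scheme, the value of $E^\kappa_{Y/Y}$ is the set of intersections of fewer than $\kappa$ open and closed subsets of $S$. For uncountable $\kappa$ this is a form of the Sierpi\'nski space, rather than two discrete points.
\end{example}

\begin{example}
Let $y$ be a point of a noetherian scheme $Y$ and let $X=\Spec k(y)$. The constructible envelope is covered by the two subsheaves $Y$ and $\Spec\sO_{Y,y}$, which meet in the punctured spectrum. More generally, let $X$ be any weakly \'etale scheme over a closed subscheme of $Y$. Then $X\to Y$ is pointwise unramified. By Theorem~\ref{T:noeth}, every monomorphism from a locally noetherian stack to a quasi-excellent stack has a constructible envelope. This includes residual gerbes, whatever their stabilizers.
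\end{example}

\begin{example}\label{E:lazard}
Lazard \cite{La} found a non-surjective epimorphism $A\to B$ of zero-dimensional local rings; see also \cite[Tag 06RH]{SP}. The residue fields agree, so $B^{\sh}=B\otimes_A A^{\sh}$, and $A^{\sh}\to B^{\sh}$ is not surjective. By Theorem~\ref{T:main}, the monomorphism $\Spec B\to\Spec A$ has no envelope. Likewise, a transcendental perfect field is formally unramified but not pointwise unramified over $\mathbb{F}_p$. Thus Theorem~\ref{T:noeth}\,(\ref{N:form}) needs characteristic zero. Proposition~\ref{P:local} gives a version valid in every characteristic.
\end{example}

\begin{example}\label{E:kappa}
Let $Y$ be the spectrum of a discrete valuation ring, with closed point $0$ and generic point $\eta$. Choose a point $s$ of the profinite set $S=\{0,1\}^\kappa$, and consider the reduced closed subscheme
\[
X=(Y\times\{s\})\cup(\{0\}\times S)\ \subseteq\ U=Y\times S .
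\]
Then $X\to Y$ is pointwise unramified and $X_\eta=\eta$. We claim that if $X\inj E$ is a closed immersion into a weakly \'etale $Y$-stack, then $E_\eta\to\eta$ is not $\kappa$-\'etale.

Choose a pro-\'etale affine $Y$-scheme $U'\to E\times_Y U$ and a surjective pro-\'etale morphism $X'\to X$ of affine schemes such that $X'\to E\times_Y U$ lifts to $U'$. Let $Z_1,Z_2\subseteq U'$ be the inverse images of $X\subseteq E$ and of $X\subseteq U$. Both are flat closed subschemes of $X_{U'}$, by Proposition~\ref{P:basic}, and both contain the image of $X'$. Hence they agree on the set $G\subseteq U'$ of generizations of the image of $X'$. The set $G$ is pro-constructible, and it surjects onto $U$ because $U'\to U$ is flat.

Suppose that $E_\eta$ is $\kappa$-\'etale over $\eta$. Then so is $\eta\to E_\eta$, and the ideal of $(Z_1)_\eta$ in $U'_\eta$ is $\kappa$-generated. Thus $G_\eta\setminus Z_1$ is a union of fewer than $\kappa$ quasi-compact sets, and so is its image $S\setminus\{s\}$. This is impossible: fewer than $\kappa$ neighborhoods of $s$ contain basic neighborhoods that constrain fewer than $\kappa$ coordinates in all.

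Consequently, no rule assigning a weakly \'etale factorization to each pointwise unramified morphism commutes with open base change. Indeed, the factorization of $\id_\eta$ would be $\kappa$-\'etale for no $\kappa$.
\end{example}

\section{The affine case}\label{S:aff}

In this section $Y=\Spec A$ and $X=\Spec B$, where $B$ is a pointwise unramified and $\kappa$-generated $A$-algebra.

\begin{definition}\label{D:aff}
For an $A$-algebra $R$, let $E(R)$ be the set of closed subschemes $W\subseteq X_R$ such that
\begin{itemize}
\item[(a)] $W\to X_R$ is flat,
\item[(b)] $W\to\Spec R$ is a closed immersion, and
\item[(c)] the ideal of $W$ in $B\otimes_A R$ is $\kappa$-generated.
\end{itemize}
\end{definition}

Each condition descends along faithfully flat homomorphisms, so $E$ is an fpqc sheaf. Recall that a surjection of rings $C\to C/N$ is flat if and only if every element $n$ of a generating set of $N$ satisfies $n=nn'$ for some $n'\in N$. A flat closed immersion induces isomorphisms on local rings. Therefore:
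\begin{itemize}
\item[$(*)$] A flat closed immersion into an affine scheme is an isomorphism if its image contains all closed points.
\end{itemize}

A partially ordered set is \emph{$\kappa$-directed} if every subset of cardinality less than $\kappa$ has an upper bound.

\begin{lemma}\label{L:limit}
The functor $E$ commutes with $\kappa$-directed colimits.
\end{lemma}
\begin{proof}
Let $R=\varinjlim R_\lambda$ be such a colimit and let $N$ be the ideal of an element of $E(R)$. Choose fewer than $\kappa$ generators of the ideal $N$ and of the algebra $B$. Condition (a) is witnessed by one equation for each generator of $N$. Condition (b) is witnessed by one equation for each generator of $B$, expressing it as an element of $R+N$. All these elements and equations descend to some $R_\lambda$, which gives surjectivity. An equality of two $\kappa$-generated ideals is also witnessed by fewer than $\kappa$ equations, which gives injectivity.
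\end{proof}

We need the following standard fact.

\begin{lemma}[{\cite[Lem.~4.2]{Ry}}]\label{L:q}
Let $q\colon W\inj T$ be a closed immersion of schemes and let $Z$ be an algebraic space \'etale over $W$. The functor $q_*Z\colon T'\mapsto\Hom_W(W\times_T T',Z)$ is an algebraic space \'etale over $T$. It surjects onto $T$ if $Z$ surjects onto $W$.
\end{lemma}

Call a ring $R$ \emph{acyclic} if every surjective \'etale morphism to $\Spec R$ has a section. Every ring has a faithfully flat ind-\'etale algebra which is acyclic \cite[\S2.2]{BS}. By Lemma~\ref{L:q}, quotients of acyclic rings are acyclic. For an $A$-algebra $R$ put
\[
H_A(R)=\varinjlim_{A\to A'\to R}A',
\]
where $A'$ runs over the \'etale $A$-algebras with a homomorphism to $R$. The index category is filtered, so $H_A(R)$ is ind-\'etale over $A$.

\begin{lemma}\label{L:hens}
Let $R$ be an acyclic $A$-algebra and let $H=H_A(R)$.
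\begin{enumerate}
\item Every closed point of $\Spec H$ is in the image of $\Spec R$.
\item For every ideal $J\subseteq R$ and every $A$-homomorphism $B\to R/J$, the natural map $H\to H_B(R/J)$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $h_1,\dots,h_n\in H$ generate the unit ideal of $R$. They come from some $A'$ in the index category. Since $R$ is acyclic, $A'\to R$ factors through $\prod_m A'[1/h_m]$. The $h_m$ generate the unit ideal of this \'etale algebra, hence of $H$. So every maximal ideal of $H$ generates a proper ideal of $R$.

(ii) Represent an element of $H_B(R/J)$ by $c\in C$, where $C$ is an \'etale $B$-algebra with a map to $R/J$. As $B$ is pointwise unramified, $c$ comes from an \'etale $A$-algebra \'etale-locally on $\Spec C$. Taking finite products, we find a faithfully flat \'etale $C$-algebra $C'$, an \'etale $A$-algebra $A'$, an $A$-homomorphism $A'\to C'$ and an element $a\in A'$ mapping to $c$. Since $R/J$ is acyclic, $C\to R/J$ extends to $C'$.

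Put $T=\Spec R$ and $W=\Spec R/J$. The composite $A'\to C'\to R/J$ is a section $\sigma$ over $W$ of the \'etale $T$-scheme $Q=\Spec(A'\otimes_A R)$. As $\sigma(W)$ is open in $Q_W$, there is an open $Q'\subseteq Q$ with $Q'_W=\sigma(W)$. The \'etale cover $Q'\amalg(T\setminus W)\to T$ has a section. Hence $R=R_1\times R_2$, where $W\subseteq\Spec R_1$ and $A'\to R/J$ lifts to $A'\to R_1$. Now $A'\times A\to R_1\times R_2$ is an object of the index category of $H$, and the class of $(a,0)$ maps to the class of $c$.
\end{proof}

\begin{lemma}\label{L:key}
Let $R$ be an acyclic $A$-algebra and let $H=H_A(R)$. Then $E(H)\to E(R)$ is bijective.
\end{lemma}
\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(**)$] Let $W_1\subseteq W_2\subseteq X_H$ be closed subschemes with the same pull-back to $X_R$. If $W_1$ satisfies (a) and $W_2$ satisfies (b), then $W_1=W_2$.
\end{itemize}
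Indeed, a closed point of $W_2$ is a closed point of $\Spec H$. By Lemma~\ref{L:hens}\,(i) it lifts to $(W_2)_R=(W_1)_R$, so it lies in $W_1$. As $W_1\to W_2$ is flat, $(*)$ applies. Injectivity follows by comparing two elements of $E(H)$ with their intersection.

Let $W\in E(R)$. Write $W=\Spec R/J$ and put $W'=\Spec H_B(R/J)$. By Lemma~\ref{L:hens}\,(ii), $W'$ is a closed subscheme of $X_H$ satisfying (b). It satisfies (a), since $W'$ and $X_H$ are both pro-\'etale over $X$. Its pull-back $W'_R$ contains $W$ as a flat closed subscheme.

We claim that $W'_R=W$. Let $t$ be a closed point of $\Spec R$ outside $W$. The open cover of $\Spec R$ by the complements of $t$ and of $W$ splits. So there is an idempotent of $R$ equal to $1$ on $W$ and to $0$ at $t$. It defines a homomorphism $A\times A\to R$, hence an idempotent of $H$, whose image in $H_B(R/J)$ is $1$. Thus $t\notin W'_R$. All closed points of $W'_R$ therefore lie in $W$, and $(*)$ proves the claim.

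It remains to check (c) for the ideal $N'$ of $W'$. Since $B$ and the ideal of $W$ are $\kappa$-generated, there is a $\kappa$-generated ideal $N''\subseteq N'$ such that $V(N'')$ satisfies (b) and pulls back to $W$. Then $N''=N'$ by $(**)$.
\end{proof}

\begin{proposition}\label{P:aff}
The morphism $E\to Y$ is $\kappa$-\'etale.
\end{proposition}
\begin{proof}
The construction commutes with base change, and $E$ is an fpqc sheaf of sets. So it suffices to find $\kappa$-charts over $A$ for $E$ and for the equalizer $Q\subseteq\Spec A$ of any two elements of $E(A)$. Let $F$ be either of these functors. It commutes with $\kappa$-directed colimits, and $F(H_A(R))=F(R)$ for acyclic $R$, by Lemmas~\ref{L:limit} and~\ref{L:key}.

Let $\xi\in F(R)$. After a faithfully flat ind-\'etale extension we may assume that $R$ is acyclic. Then $\xi$ comes from $H_A(R)$. By Remark~\ref{R:small}, it therefore comes from a $\kappa$-presented ind-\'etale $A$-algebra. Such algebras form a set up to isomorphism, and the elements of $F$ over them are the required charts.
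\end{proof}

\section{The general case}\label{S:gen}

Let $f\colon X\to Y$ be a $\kappa$-unramified morphism of algebraic stacks. We use Proposition~\ref{P:basic} freely. In particular, a morphism between two $\kappa$-\'etale stacks over a common base is $\kappa$-\'etale; we refer to this as \emph{cancellation}.

\begin{definition}\label{D:gen}
For a $Y$-scheme $T$, let $E^\kappa_{X/Y}(T)$ be the groupoid of pairs $(W,w)$, where $W\subseteq T$ is a closed subscheme and $w\colon W\to X_T$ is a $\kappa$-\'etale $T$-morphism. There are arrows $(W,w)\to(W',w')$ only when $W=W'$, and they are then the $2$-isomorphisms $w\cong w'$ over $T$.
\end{definition}

In the situation of Section~\ref{S:aff} this agrees with Definition~\ref{D:aff}, by Proposition~\ref{P:basic}\,(\ref{B:closed}).

\begin{lemma}\label{L:desc}
The category $E^\kappa_{X/Y}$ is a stack, and $E^\kappa_{X/Y}\to Y$ satisfies descent in the sense of Definition~\ref{D:we}.
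\end{lemma}
\begin{proof}
Closed subschemes descend along surjective pro-\'etale morphisms $T'\to T$ of affine schemes, and so do morphisms to the Deligne--Mumford stack $X_T$. It remains to see that the condition on $w$ descends. Any $T$-morphism $w\colon W\to X_T$ is unramified. By \cite[18.4.7]{EGA} there are an \'etale cover $W_a\to W$, \'etale morphisms $V_a\to X_T$, and closed immersions of affine schemes $W_a\inj V_a$ over $X_T$. Then $w$ is $\kappa$-\'etale if and only if each $W_a\inj V_a$ is flat with $\kappa$-generated ideal. This condition is fpqc-local on $T$.
\end{proof}

\begin{proposition}\label{P:gen}
The morphism $e\colon E^\kappa_{X/Y}\to Y$ is $\kappa$-\'etale.
\end{proposition}
\begin{proof}
We may assume that $Y$ is affine. Choose an \'etale cover $V_a\to X$ as in Definition~\ref{D:pu}. Composition gives morphisms $E^\kappa_{V_a/Y}\to E^\kappa_{X/Y}$. Let $T\to E^\kappa_{X/Y}$ correspond to $q\colon W\inj T$ and $w$. By cancellation, any lift of $w$ to $(V_a)_T$ is $\kappa$-\'etale, and the same holds after base change. Hence
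\[
E^\kappa_{V_a/Y}\times_{E^\kappa_{X/Y}}T=q_*(V_a\times_X W).
\]
By Lemma~\ref{L:q}, the morphisms $E^\kappa_{V_a/Y}\to E^\kappa_{X/Y}$ are representable and \'etale. They are jointly surjective, because over a geometric point $W$ is either empty or that point. We conclude by Proposition~\ref{P:aff}, Lemma~\ref{L:desc} and Proposition~\ref{P:basic}\,(\ref{B:local}).
\end{proof}

\begin{lemma}\label{L:diag}
The diagonal $\Delta_f$ is $\kappa$-\'etale.
\end{lemma}
\begin{proof}
It suffices to show that every section $T\to X_T$, with $T$ affine, is $\kappa$-\'etale. After replacing $T$ by an \'etale cover, it lifts to a section $\sigma$ of $V=\Spec B\to T$, where $V\to X_T$ is \'etale and $B$ is pointwise unramified and $\kappa$-generated. The ideal of $\sigma$ is generated by the elements $b-\sigma^*b$, where $b$ runs over generators of $B$. The composite $\sO^{\sh}_{T,t}\to\sO^{\sh}_{V,\sigma(t)}\to\sO^{\sh}_{T,t}$ is the identity and its first arrow is surjective. So both arrows are bijective, and $\sigma$ is flat.
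\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $f$ is $\kappa$-unramified and put $E=E^\kappa_{X/Y}$. By Lemma~\ref{L:diag}, the pairs with $W=T$ form a full substack isomorphic to $X$. This defines $i$. The pairs with $W=\emptyset$ define $j$. The pull-backs of $i$ and $j$ along $(W,w)\colon T\to E$ are $W\inj T$ and $T\setminus W\to T$. By Proposition~\ref{P:gen} we have obtained a $\kappa$-\'etale envelope.

(\ref{I:univ}) A $Y$-morphism $\varphi\colon E'\to E$ amounts to a closed substack $Z\subseteq E'$ and a $Y$-morphism $p\colon Z\to X$ such that $Z\to X\times_Y E'$ is $\kappa$-\'etale. The graph $X\to X\times_Y E'$ of $i'$ is a base change of $\Delta_{e'}$, so $(Z,p)=(X,\id_X)$ gives a morphism as required. For any other $(Z,p)$, a $2$-isomorphism $\varphi\circ i'\cong i$ amounts to an inclusion $X\subseteq Z$ and a $2$-isomorphism $p|_X\cong\id_X$. The closed immersion $X\inj Z$ is then flat, by cancellation over $X\times_Y E'$. If $\varphi$ maps $E'\setminus X$ into $j(Y)$, it is also surjective, so $Z=X$. This proves uniqueness.

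Properties (\ref{I:bc}) and (\ref{I:rep}) can be read off from Definition~\ref{D:gen}. For $\kappa=\aleph_0$ that definition is \cite[Def.~4.1]{Ry}, which gives (\ref{I:rydh}). In (\ref{I:pull}), let $g^*$ take $W$ to $W\times_X V$. In (\ref{I:push}), the morphism $g$ is $\kappa$-unramified by the converse proved below. We put $g_*(W,w)=(W,g_T\circ w)$, which is $\kappa$-\'etale by cancellation.

For the converse, let $X\inj E'$ be a closed immersion with $e'\colon E'\to Y$ $\kappa$-\'etale. We may assume that $Y=\Spec A$. The diagonal $\Delta_f$ is a base change of $\Delta_{e'}$, so its own diagonal is flat. Being locally of finite type, $\Delta_f$ is therefore unramified, and $X$ is Deligne--Mumford.

Let $\Spec B\to X$ be \'etale and let $U_a\to E'$ be $\kappa$-charts. The algebraic spaces $U_a\times_{E'}\Spec B$ cover $\Spec B$, and they are \'etale over closed subschemes of the $U_a$. Hence there are homomorphisms
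\[
B\to D\to D'
\]
such that $D$ is pointwise unramified and $\kappa$-generated over $A$, and $D'$ is faithfully flat and ind-\'etale over $B$. At each geometric point of $\Spec D'$, the maps $A^{\sh}\to D^{\sh}$ and $D^{\sh}\to D'^{\sh}=B^{\sh}$ are surjective. Thus $B$ is pointwise unramified.

To see that $B$ is $\kappa$-generated, we note that $\Spec D\to\Spec B$ can be taken $\kappa$-\'etale, since the $U_a\to E'$ are so by cancellation. Passing to charts and using Remark~\ref{R:small}, we may thus assume that $D'$ is the colimit of a directed system of fewer than $\kappa$ faithfully flat \'etale $B$-algebras. This system descends to a system of the same kind over a $\kappa$-generated $A$-subalgebra $B_0\subseteq B$. Its colimit $D'_0$ is faithfully flat over $B_0$, and $D'=B\otimes_{B_0}D'_0$. After enlarging $B_0$, the subring $D'_0\subseteq D'$ contains the image of $D$, hence contains $B$. The injection
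\[
B/B_0\to(B/B_0)\otimes_{B_0}D'_0=D'/D'_0
\]
is then zero, so $B=B_0$.
\end{proof}

\section{The constructible case}\label{S:cons}

\begin{definition}\label{D:cons}
A pointwise unramified morphism $X\to Y$ is \emph{constructible} if, for every affine $T\to Y$, the stack $X_T$ has a covering family of weakly \'etale $T$-morphisms $Z_a\to X_T$ of the following kind: $Z_a$ is a closed subscheme, with quasi-compact complement, of a pro-\'etale affine $T$-scheme $U_a$.
\end{definition}

Again it is enough to let $T$ run over a smooth cover of $Y$.

\begin{lemma}\label{L:cover}
Let $S$ be an affine scheme and let $F_a\to S$ be weakly \'etale morphisms. Suppose that there is a finite, jointly surjective family of affine schemes $S_b\to S$, each of which lifts to some $F_a$. Then the family $F_a\to S$ is covering.
\end{lemma}
\begin{proof}
After refining the finite family, each $S_b$ lifts to a chart of some $F_a$. These finitely many charts are pro-\'etale over $S$ and jointly surjective.
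\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cons}]
If $E'$ is a constructible envelope of $f$, then $f$ is pointwise unramified by Theorem~\ref{T:main}. Charts $U_a$ of $E'_T$, with $Z_a=U_a\times_{E'}X$, show that $f$ is constructible.

Conversely, let $f$ be constructible. Choose $Z_a\subseteq U_a$ for each member $T$ of a smooth affine cover of $Y$. The morphisms $Z_a\to X_{U_a}$ are weakly \'etale by cancellation. Take $\kappa$ so large that they are all $\kappa$-\'etale, that the $U_a$ are $\kappa$-presented, and that $f$ is $\kappa$-unramified. Let $E^c\subseteq E=E^\kappa_{X/Y}$ be the full substack of those $(W,w)\in E(S)$ for which $S\setminus W\to S$ is quasi-compact. It contains $X$ and $Y$ and satisfies descent, and its diagonal is a base change of that of $E$. To show that $E^c$ is a constructible envelope, we only have to find charts.

Each $Z_a$ defines a morphism $U_a\to E^c_T$ with $U_a\times_E X=Z_a$. We claim that these morphisms and $j\colon T\to E^c_T$ form a covering family. Let $(W,w)\in E^c_T(S)$ with $S$ affine. The morphisms $U_a\times_{E_T}S\to S$ are weakly \'etale by cancellation. The members of a finite affine pro-\'etale cover of $W$ lift to the $Z_a$, and $S\setminus W$ is a finite union of affine schemes which lift along $j$. So Lemma~\ref{L:cover} proves the claim.

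Let $E'$ be any constructible envelope, and enlarge $\kappa$ so that $E'$ is $\kappa$-\'etale. Theorem~\ref{T:main}\,(\ref{I:univ}) gives a morphism $\varphi\colon E'\to E^c$. It is $\kappa$-\'etale, and it is an isomorphism over $X$ and over $Y$. For affine $S\to E^c$, the pull-back of $X\amalg Y$ is the quasi-compact scheme $W\amalg(S\setminus W)$, which surjects onto $S$. By Lemma~\ref{L:cover}, $\varphi$ and its two iterated diagonals are covering. A covering monomorphism that satisfies descent is an isomorphism. Applying this to $\Delta_{\Delta_\varphi}$, $\Delta_\varphi$ and $\varphi$ in turn shows that $\varphi$ is an isomorphism.

Any two constructible envelopes can be treated with the same $\kappa$, so they are isomorphic. The isomorphism is unique by Theorem~\ref{T:main}\,(\ref{I:univ}). A base change of a constructible envelope is again one. Finally, if $f$ is unramified and locally of finite presentation, then $X\inj E_{X/Y}$ is of finite presentation, so the \'etale envelope is constructible.
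\end{proof}

\section{The noetherian case}\label{S:noeth}

We use three known results. A morphism of schemes is weakly \'etale if and only if it induces isomorphisms on strict henselizations (Olivier's theorem, \cite[Tag 094Z]{SP}). Strict henselizations of quasi-excellent local rings are quasi-excellent \cite[Prop.~9.7.19]{GR}. The formal fibers of a henselian quasi-excellent local ring are geometrically integral \cite[18.9.1]{EGA}.

\begin{proposition}\label{P:local}
Let $A\to B$ be a local homomorphism of strictly henselian local rings, with $A$ quasi-excellent. The following are equivalent:
\begin{itemize}
\item[(a)] $A\to B$ is surjective.
\item[(b)] $B\otimes_A B\to B$ is flat.
\item[(c)] $B$ is noetherian, $\Omega_{B/A}=0$, and all residue field extensions of $\Spec B\to\Spec A$ are separable algebraic.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\fm$ and $k$ be the maximal ideal and the residue field of $A$. Clearly (a) implies (b).

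Assume (b). The kernel of $B\otimes_A B\to B$ is idempotent, so $\Omega_{B/A}=0$. The fibers are weakly \'etale over fields. This gives the condition on residue fields, and shows that $B/\fm B=k$. Let $B'$ be the localization of $B\otimes_A\widehat A$ at the maximal ideal generated by $\fm$. It is faithfully flat over $B$ and has flat diagonal over $\widehat A$. To prove that $B$ is noetherian, it suffices to show that $\widehat A\to B'$ is surjective.

The map $\widehat A\to\varprojlim B'/\fm^nB'$ is surjective; let $I$ be its kernel. We obtain a retraction $B'/IB'\to\widehat A/I$. It is a base change of the multiplication map of $B'$ over $\widehat A$, so it is flat. Being local and surjective, it is bijective. Thus $B'=\widehat A+IB'$, and so $B'=\widehat A+I^2B'$. Hence $B'/I^2B'$ is a quotient of $\widehat A$ and is $\fm$-adically separated. Since $IB'\subseteq\bigcap_n\fm^nB'$, we get $IB'=I^2B'$. Nakayama's lemma gives $IB'=0$, so $B'=\widehat A/I$. This proves (c).

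Assume (c). The noetherian local ring $B/\fm B$ has residue field $k$ and zero cotangent space, so it equals $k$. It is therefore enough to show that $B$ is finite over $A$. As $B$ has a finite filtration with quotients $B/\mathfrak q$ for primes $\mathfrak q$, we may assume that $A\subseteq B$ are domains. Let $K\subseteq L$ be their fraction fields. Then $L/K$ is separable algebraic and $L=B\otimes_A K$.

The map $\widehat A\to\widehat B$ is surjective; let $I$ be its kernel. Put $C=B\otimes_A\widehat A$ and $J=\ker(C\to\widehat B)$, so that $C=\widehat A+J$. Since $C/IC\to\widehat A/I$ is a retraction,
\[
J/(J^2+IC)\cong\Omega_{C/\widehat A}\otimes_C\widehat B=0 .
\]
Also $IC\subseteq\widehat A+IJ\subseteq\widehat A+J^2$. Hence $C/J^2$ is a quotient of $\widehat A$ and is $\fm$-adically separated. As $C/\fm^nC=\widehat B/\fm^n\widehat B$, we have $J\subseteq\fm^nC$ for all $n$. It follows that $J=J^2$.

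The noetherian $K$-algebra $F=\widehat A\otimes_A K$ is geometrically integral, so $C\otimes_A K=L\otimes_K F$ is a domain. It is ind-\'etale over $F$, so its local rings are noetherian. The idempotent ideal $J\otimes_A K$ is proper, because $\widehat B\otimes_B L\neq0$, and must therefore be zero. Thus the injection $F\to L\otimes_K F=\widehat B\otimes_A K$ is also surjective. This shows that $L=K$ and, as $\widehat A\subseteq F$, that $I=0$. Finally $B\subseteq K\cap\widehat A=A$.
\end{proof}

\begin{lemma}\label{L:branches}
Let $g\colon V\to Z$ be a pointwise unramified morphism of noetherian schemes, with $Z$ quasi-excellent. Suppose that $g$ is flat at $v$. After replacing $V$ by an open neighborhood of $v$, the closed immersion $\Spec\sO^{\sh}_{V,x}\inj\Spec\sO^{\sh}_{Z,g(x)}$ is surjective for every geometric point $x$ of $V$.
\end{lemma}
\begin{proof}
Let $Z'\to Z$ be the normalization of $Z_{\mathrm{red}}$, which is finite and surjective, and put $V'=V\times_Z Z'$. Consider the irreducible components of $V'$ whose generic points do not map to generic points of $Z'$. By going down, they contain no point over $v$. Removing their images from $V$, we may assume that there are no such components.

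For a geometric point $x'$ of $V'$ with image $z'$, the ring $\sO^{\sh}_{V',x'}$ is a quotient of the normal domain $\sO^{\sh}_{Z',z'}$. Its minimal primes lie over generic points of $Z'$, so the two rings are equal. Now the pull-backs of $\Spec\sO^{\sh}_{V,x}$ and $\Spec\sO^{\sh}_{Z,g(x)}$ along $Z'\to Z$ are finite disjoint unions of such strictly local schemes, with the same closed points. They therefore coincide, and the lemma follows because $Z'\to Z$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noeth}]
We may assume that $Y$ is affine. If $f$ is pointwise unramified, then $\Delta_f$ is weakly \'etale by Lemma~\ref{L:diag}, hence formally \'etale. The latter means that $f$ is formally unramified \cite[App.~B]{Ry}.

Conversely, either condition on $\Delta_f$ implies that $\Delta_f$ is unramified, so that $X$ is Deligne--Mumford. Both conditions pass to \'etale charts of $X$ and then to strict henselizations. Statement (\ref{N:diag}) now follows from Proposition~\ref{P:local}\,(b). Statement (\ref{N:form}) follows from Proposition~\ref{P:local}\,(c), since a field extension in characteristic zero with no differentials is algebraic.

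For (\ref{N:cons}) we may assume that $X$ is affine as well. Let $x$ be a geometric point of $X$. The kernel of $\sO^{\sh}_{Y,f(x)}\to\sO^{\sh}_{X,x}$ is finitely generated, so it is defined by a closed subscheme $Z$ of an affine \'etale neighborhood $U$ of $f(x)$. Some affine \'etale neighborhood $V$ of $x$ maps to $Z$ over $Y$, and $V\to Z$ is flat at $x$. Shrink $V$ as in Lemma~\ref{L:branches}.

Choose a surjective pro-\'etale morphism $\Spec R\to V$ with $R$ acyclic, and put $H=H_{\sO(U)}(R)$. As $R$ is ind-\'etale over $\sO(V)$, the map $H_{\sO(V)}(R)\to R$ is surjective. By Lemma~\ref{L:hens}, $\Spec R$ is thus a closed subscheme of $\Spec H$ containing all closed points. It is contained in $\Spec H\times_U Z$. The strict henselizations of $H$ and $R$ are those of $U$ and $V$. So by Lemma~\ref{L:branches} these two closed subschemes have the same support after strict localization at each closed point of $\Spec H$, and hence have the same support. Thus $\Spec R$ has quasi-compact complement in $\Spec H$. As $x$ varies, we obtain a family as in Definition~\ref{D:cons}.
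\end{proof}

\section{Failure of algebraicity}\label{S:nonalg}

Let $L$ and $L'$ be distinct lines in $Y=\mathbb{P}^2_{\mathbb{C}}$, meeting at $o$. Let
\[
X=L\cup\Spec\sO_{L',o}
\]
be obtained from $L\cup L'$ by removing all closed points of $L'$ other than $o$. It is a connected, separated, noetherian scheme, and $X\to Y$ is a pointwise unramified monomorphism. It has a constructible envelope by Theorems~\ref{T:cons} and~\ref{T:noeth}.

\begin{theorem}\label{T:nonalg}
There is no closed immersion over $Y$ of $X$ into an algebraic stack that is weakly \'etale over $Y$.
\end{theorem}

The idea is that such a stack would have to omit infinitely many curves in order to omit the missing points of $L'$, whereas every curve meets $L$. Step~2 below is a variant of the classical connectedness argument for formal-rational functions along an ample curve, cf.\ \cite{HM}.

\begin{proof}
Suppose that $X\inj E$ is such a closed immersion. Then $E$ is Deligne--Mumford.

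\emph{Step 1: charts.} Choose an affine scheme $V$ and an \'etale morphism $V\to E$ whose image contains $X$, and put $X_0=V\times_E X$. Choose an affine scheme $V_1$ and an \'etale morphism $V_1\to V\times_E V$ whose image contains $X_0\times_X X_0$. Let $s,t\colon V_1\to V$ be the projections and put $X_1=s^{-1}X_0=t^{-1}X_0$. The schemes $X_0$ and $X_1$ are noetherian, and $X$ is the quotient of $X_1\rightrightarrows X_0$.

The local rings of $V$ and $V_1$ are regular, by Olivier's theorem. Their irreducible components are therefore disjoint flat closed subschemes. Replace $V$ and $V_1$ by the unions of the finitely many components that meet $X_0$ and $X_1$ respectively. They are still weakly \'etale over $Y$. The maps $s$ and $t$ are still \'etale, because the inverse image of a component is a finite disjoint union of components. We no longer need $E$.

Let $K=\mathbb{C}(Y)$. The ring of rational functions of $V$ is a finite product of algebraic extensions of $K$. A non-zero function on a component of $V$ is thus invertible over a dense open subset of $Y$. As $s$ and $t$ are finite over a dense open subset of $V$, there is a curve $\Gamma\subseteq Y$ containing $L'$ such that $s$ and $t$ are finite over $Y\setminus\Gamma$.

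We also note the following. Let $Y'$ be the normalization of $Y$ in a finite extension of $K$, and let $V'\to Y'$ be a $Y$-morphism from a component of $V$. Then
\begin{equation}\label{E:et}
Y'\to Y\text{ is \'etale at each point in the image of }V'.
\end{equation}
Indeed, at such a point the strict henselization of $Y'$ is a domain, is finite over that of $Y$, and retracts onto it.

\emph{Step 2: stable sets.} Let $G=\Gal(\overline K/K)$, and let $P$ be the profinite set of $Y$-morphisms $\Spec\overline K\to V$. The orbits of $G$ on $P$ correspond to the components of $V$. Define $P_1$ likewise. Call $M\subseteq P$ \emph{stable} if $s^{-1}M=t^{-1}M$ in $P_1$. We claim that $P$ is the only non-empty closed stable subset.

By compactness, it suffices to show that a minimal non-empty closed stable set $M$ equals $P$. Its translates under $G$ are pairwise equal or disjoint. Their union corresponds to an open and closed subscheme $V'\subseteq V$ with $s^{-1}V'=t^{-1}V'$. Then $V'\cap X_0$ descends to a non-empty open and closed subset of $X$. Since $X$ is connected, $V'=V$. So the translates of $M$ partition $P$.

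The stabilizer of $M$ is closed. If $M\neq P$, it lies in a proper open subgroup $G'$, and we get an equivariant map $\pi\colon P\to G/G'$ with $\pi s=\pi t$. Let $Y'$ be the normalization of $Y$ in the fixed field of $G'$. As $V$ is normal, $\pi$ defines a $Y$-morphism $V\to Y'$ whose composites with $s$ and $t$ agree. Its restriction to $X_0$ descends to $X\to Y'$. By \eqref{E:et}, the resulting section $L\to Y'\times_Y L$ is an open and closed immersion. But $Y'\times_Y L$ is an ample divisor on a normal projective surface, so it is connected \cite[Cor.~III.7.9]{Ha}. Hence it equals $L$, and $Y'\to Y$ has degree one. This contradicts $G'\neq G$ and proves the claim.

\emph{Step 3: no curve outside $\Gamma$ is omitted.} Let $D\not\subseteq\Gamma$ be an irreducible curve in $Y$, and let $R\subseteq\overline K$ be a valuation ring of $\overline K$ dominating $\sO_{Y,D}$. Let $M$ be the set of those $p\in P$ which extend to $\Spec R\to V$. It is closed, since it is defined by the conditions $p^*g\in R$ for $g\in\sO(V)$. It is stable, since $s$ and $t$ are finite over $Y\setminus\Gamma$. As $D$ meets $L$ and $V\to Y$ is flat, some point of $V$ lies over the generic point of $D$. All extensions to $\overline K$ of the valuation of $D$ are conjugate, so $M\neq\emptyset$. By Step~2, $M=P$.

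\emph{Step 4: the contradiction.} Choose a closed point $c\neq o$ of $L'$ at which $\Gamma$ is smooth, and a function $h\in\sO_{L',o}$ with a pole at $c$. Let $v\in X_0$ lie over the generic point of $L'$, and let $V'$ be the component of $V$ containing $v$. The pull-back of $h$ is regular on the closure of $v$, so it lifts to a function $g\in\sO(V')$.

Let $Y'$ be the normalization of $Y$ in $K(g)$. There is a morphism $V'\to Y'$, and the closure $C$ of the image of $v$ is a curve over $L'$. The image of $V'$ contains the generic point of $C$. By Step~3 it also contains the generic point of every curve not lying over $\Gamma$. Thus $g$ has no pole along any of these curves. Moreover, $Y'\to Y$ is \'etale outside $\Gamma$, by \eqref{E:et} and purity of the branch locus.

Let $c'\in C$ lie over $c$. By Abhyankar's lemma, $Y'\to Y$ has the form $(x,y)\mapsto(x^n,y)$ \'etale-locally at $c'$, where $\Gamma$ is given by the vanishing of the first coordinate. So $C$ is the only curve through $c'$ that lies over $\Gamma$. By normality, $g$ is regular at $c'$. But $g|_C$ is the pull-back of $h$, which has a pole at $c'$.
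\end{proof}

\appendix
\section{Weakly \'etale morphisms of stacks}\label{A}

A \emph{stack} is a stack in groupoids for the \'etale topology on schemes. A morphism of affine schemes is \emph{pro-\'etale} if the corresponding ring homomorphism is ind-\'etale. A family of morphisms of stacks $F_a\to E$ is \emph{covering} if every affine $T\to E$ admits a finite, jointly surjective family of pro-\'etale morphisms $T_b\to T$ such that each $T_b\to E$ lifts to some $F_a$.

\begin{definition}\label{D:we}
Let $e\colon E\to Y$ be a morphism of stacks.
\begin{enumerate}
\item It \emph{satisfies descent} if, for every affine $T\to Y$, sections of $E_T\to T$ satisfy descent along surjective pro-\'etale morphisms $T'\to T$.
\item It \emph{has $\kappa$-charts} if, for every affine $T\to Y$, there is a covering family of $T$-morphisms $U_a\to E_T$, indexed by a set, where each $U_a$ is a $\kappa$-presented pro-\'etale affine $T$-scheme.
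\item It is \emph{$\kappa$-\'etale} if it satisfies descent and $e$, $\Delta_e$ and $\Delta_{\Delta_e}$ have $\kappa$-charts. It is \emph{weakly \'etale} if it is $\kappa$-\'etale for some $\kappa$.
\end{enumerate}
\end{definition}

The third diagonal of a morphism of stacks is always an isomorphism.

\begin{remark}\label{R:small}
Let $D=\varinjlim_{\lambda\in\Lambda}D_\lambda$ be a directed colimit of \'etale $C$-algebras. For a directed subset $\Lambda'\subseteq\Lambda$ of cardinality less than $\kappa$, the algebra $D_{\Lambda'}=\varinjlim_{\Lambda'}D_\lambda$ is ind-\'etale and $\kappa$-presented. The algebra $D$ is the $\kappa$-directed colimit of the $D_{\Lambda'}$. If $D$ is itself $\kappa$-presented, it is therefore a retract of some $D_{\Lambda'}$.
\end{remark}

\begin{proposition}\label{P:basic}
Let $e\colon E\to Y$ be a morphism of stacks.
\begin{enumerate}
\item\label{B:formal} The class of $\kappa$-\'etale morphisms is stable under base change, composition and taking diagonals. A morphism between $\kappa$-\'etale $Y$-stacks is $\kappa$-\'etale.
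\item\label{B:dm} If $E_T$ is Deligne--Mumford for every affine $T\to Y$, then $e$ satisfies descent. The morphism $e$ is $\aleph_0$-\'etale if and only if every $E_T$ is an algebraic stack \'etale over $T$.
\item\label{B:local} Suppose that $e$ satisfies descent. Then $e$ is $\kappa$-\'etale if it becomes so over an \'etale cover of each affine $T\to Y$. It is also $\kappa$-\'etale if there is a jointly surjective family of representable \'etale morphisms $F_a\to E$ with each $F_a\to Y$ $\kappa$-\'etale.
\item\label{B:closed} A closed immersion $\Spec C/N\inj\Spec C$ is $\kappa$-\'etale if and only if it is flat and $N$ is $\kappa$-generated. Every $\kappa$-presented pro-\'etale morphism of affine schemes is $\kappa$-\'etale.
\item\label{B:alg} A morphism $e$ of algebraic stacks is weakly \'etale if and only if $e$, $\Delta_e$ and $\Delta_{\Delta_e}$ are flat.
\end{enumerate}
\end{proposition}
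\begin{proof}
(\ref{B:formal}) Descent is a unique lifting property with respect to covering sieves, so it is stable under all three operations. Having $\kappa$-charts is stable under base change and composition. The diagonal of $e\circ g$ is the composite of $\Delta_g$ and a base change of $\Delta_e$, and iterating this gives stability under composition. A $Y$-morphism $F\to E$ is the composite of its graph, a base change of $\Delta_e$, and a base change of $F\to Y$.

(\ref{B:dm}) Algebraic spaces are fpqc sheaves \cite[Tag 0APL]{SP}, so isomorphisms descend. Let $U\to E_T$ be an \'etale presentation and let $T'\to E_T$ carry a descent datum. Sheaves on the small \'etale site descend along pro-\'etale covers \cite[Lem.~5.1.2, 5.1.4]{BS}. So $U\times_{E_T}T'$ descends to an algebraic space \'etale and surjective over $T$, and its morphism to $U$ descends as well. The descent datum is thus effective \'etale-locally on $T$, hence effective.

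It follows that \'etale morphisms are $\aleph_0$-\'etale. Conversely, $\aleph_0$-charts are \'etale over the base. If the diagonal is representable and \'etale, they form an \'etale presentation. Apply this to $\Delta_{\Delta_e}$, $\Delta_e$ and $e$ in turn.

(\ref{B:local}) Charts over the members of an affine \'etale cover of $T$ together give charts over $T$. This applies to the diagonals too, and proves the first assertion. In the second, charts of the $F_a$ give charts of $E$. The pull-back of $\Delta_e$ to $F_a\times_Y F_b$ is $F_a\times_E F_b\to F_a\times_Y F_b$, which is $\kappa$-\'etale by (\ref{B:formal}) and (\ref{B:dm}). So $\Delta_e$ is $\kappa$-\'etale by the first assertion.

(\ref{B:closed}) If $C/N$ is flat, then $C/N=(1+N)^{-1}C$ is ind-\'etale. If moreover $N$ is $\kappa$-generated, then $\Spec C/N$ is its own $\kappa$-chart. Conversely, charts provide a $\kappa$-presented ind-\'etale $C$-algebra $D$ with $ND=0$ such that $\Spec D$ surjects onto $V(N)$. Then $D$ is faithfully flat over $C/N$, so $C/N$ is flat over $C$. By Remark~\ref{R:small}, $V(N)$ is an intersection of fewer than $\kappa$ open sets. Their complements are quasi-compact, so some $\kappa$-generated ideal $N'\subseteq N$ has the same radical as $N$. For $n\in N$ choose $n'\in N$ with $n=nn'$. Then $n=n(n')^m\in N'$ for large $m$, so $N=N'$. The last assertion follows by applying the first to the diagonal.

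(\ref{B:alg}) Suppose that an algebraic stack $E$ over $\Spec A$ has charts $U_a$, and let $\Spec C\to E$ be smooth. The algebraic spaces $U_a\times_E\Spec C$ are flat over $A$ and cover $\Spec C$. So there are homomorphisms $C\to D\to C'$ with $D$ flat over $A$ and $C'$ faithfully flat over $C$. Then $C$ is a pure $A$-submodule of $D$, hence flat. This applies to $e$ and to its diagonals.

Conversely, suppose that the three morphisms are flat. Then $\Delta_e$ is unramified, so each $E_T$ is Deligne--Mumford. An affine scheme $V$ \'etale over $E_T$ is flat with flat diagonal over $T$. By \cite[Thm.~2.3.4]{BS} there is a surjective pro-\'etale morphism $V'\to V$ such that $V'\to T$ is pro-\'etale. This gives charts for $e$, and likewise for its diagonals. Charts need only be found over smooth affine covers of the three targets, so a single $\kappa$ suffices.
\end{proof}

\begin{thebibliography}{AHHR}

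\bibitem[AHHR]{AHHR}
J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, Forum Math. Sigma \textbf{12} (2024); arXiv:2205.08623.

\bibitem[BS]{BS}
B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Fe68]{Fe68}
D.~Ferrand, \emph{Monomorphismes de sch\'emas noeth\'eriens}, S\'eminaire Samuel, Alg\`ebre commutative \textbf{2} (1967--68), exp.~7.

\bibitem[Fe72]{Fe72}
D.~Ferrand, \emph{Monomorphismes et morphismes absolument plats}, Bull. Soc. Math. France \textbf{100} (1972), 97--128.

\bibitem[GR]{GR}
O.~Gabber and L.~Ramero, \emph{Foundations for almost ring theory}, Release 7.5, arXiv:math/0409584.

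\bibitem[Ha]{Ha}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[HM]{HM}
H.~Hironaka and H.~Matsumura, \emph{Formal functions and formal embeddings}, J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem[La]{La}
D.~Lazard, \emph{Deux m\'echants \'epimorphismes}, S\'eminaire Samuel, Alg\`ebre commutative \textbf{2} (1967--68), exp.~8.

\bibitem[MM]{MM}
A.~Musta\c{t}\v{a} and A.~Musta\c{t}\v{a}, \emph{The structure of a local embedding and Chern classes of weighted blow-ups}, J. Eur. Math. Soc. \textbf{14} (2012), 1739--1794.

\bibitem[Ry]{Ry}
D.~Rydh, \emph{The canonical embedding of an unramified morphism in an \'etale morphism}, Math. Z. \textbf{268} (2011), 707--723; arXiv:0910.0056.

\bibitem[SP]{SP}
The Stacks Project Authors, \emph{The Stacks project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
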